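\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{proposition1}{Proposition 1}
\newtheorem*{corollary1}{Corollary 1}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\ve}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\bo}{\partial}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{Secure pairs on simply connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two points of a riemannian manifold form a secure pair if finitely many point obstacles intercept all geodesics between them. Bangert and Gutkin proved that a closed surface of genus greater than one has no secure pair, whatever the metric.

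We show that no obstruction of this kind exists for simply connected manifolds outside dimension four. Every such closed manifold carries a smooth metric in which all geodesics issuing from one point pass through a fixed finite set. This point forms a secure pair with almost every other point. In particular, the Bott--Samelson theorem has no analogue for finitely many foci. Every metric of positive Ricci curvature is a $C^1$ limit of metrics of this kind.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper $M$ is a closed, connected manifold of dimension $n\ge2$, metrics are of class $C^\infty$, and geodesics have unit speed. A pair $x,y\in M$ is {\em secure} if some finite subset of $M\setminus\{x,y\}$ meets every geodesic segment from $x$ to $y$. A metric is {\em secure} if all pairs are secure, and {\em totally insecure} if none is.

Bangert and Gutkin \cite{BaG} proved that secure two-tori are flat, and that every metric on a closed surface of genus greater than one is totally insecure. The second result depends on the topology alone, and it raises the following problem.

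\begin{question}
Which closed manifolds are totally insecure in every metric?
\end{question}

Among simply connected manifolds, the natural counterparts of the surfaces of higher genus are the rationally hyperbolic ones. In any metric on such a manifold, the number of geodesics of length at most $T$ between two nonconjugate points grows exponentially in $T$ \cite{Gr,Pa}. In the absence of conjugate points, exponential growth does imply total insecurity \cite{BuG,LS}. We prove that the simply connected case is nevertheless completely different.

Call a point $x$ {\em finitely focused} if there are a finite set $B\subset M$ and a number $T$ such that every geodesic issuing from $x$ meets $B$ at some time in $(0,T]$. Our main result is the following. See section~\ref{handles}.

\begin{theorem1}
Every closed, simply connected manifold of dimension $n\ne4$ carries a metric with a finitely focused point $x$. In this metric the pair $x,y$ is secure for all $y$ in an open set of full measure.

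The same holds for every closed four-manifold that has a handle decomposition without $1$-handles.
\end{theorem1}

Theorem~1 rests on an approximation theorem. Call $x$ an {\em unstable point} if every geodesic issuing from $x$ has infinitely many points conjugate to $x$. If the Ricci curvature is positive, all points are unstable. See Theorem~\ref{focus_thm}.

\begin{theorem2}
Let $x$ be an unstable point of $(M,g)$. Then $g$ is a $C^1$ limit of metrics for which $x$ is finitely focused.
\end{theorem2}

Suppose that all geodesics from $x$ meet at one point at one time. Then, by the theorem of Bott and Samelson in the form due to B\'erard-Bergery, the rational cohomology ring of $M$ has a single generator \cite[Theorem 7.37]{Be}. By Theorem~1, this conclusion disappears entirely when finitely many foci are allowed. The next statement shows that we cannot drop the restriction on $\pi_1(M)$, nor make the metrics analytic.

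\begin{proposition1}
If $(M,g)$ has a finitely focused point, then $\pi_1(M)$ is finite. If, in addition, $g$ is real analytic, then the ring $H^*(M;\mathbb Q)$ has a single generator.
\end{proposition1}

\begin{corollary1}
{\rm(a)} The fundamental groups of closed manifolds with a finitely focused point are exactly the finite groups.

{\rm(b)} Every rationally hyperbolic manifold covered by Theorem~1 has a metric and a point $x$ such that, for almost every $y$, the pair $x,y$ is secure and the number of geodesics joining $x$ with $y$ grows exponentially with their length.
\end{corollary1}

We now compare this with earlier work. Secure pairs are known on flat manifolds and on locally symmetric spaces of compact type \cite{GS}, on certain tori of revolution \cite{BaG}, and on certain spheres \cite{BuG,Her}. The closest precedent is an example of Burns and Gutkin \cite{BuG}. It is a metric on $S^3$ with positive entropy, in which all geodesics from one pole focus at the other at the same time. In the opposite direction, a given pair is insecure for a generic metric \cite{GK}, and $S^2$ has totally insecure metrics \cite{GL}. Geodesics that reach one focus at varying times are the subject of \cite[Question 7.70]{Be} and of \cite{Bau}.

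Our metrics have insecure pairs as well, because $\exp_x$ has a nondiscrete fibre \cite[Proposition 2.1]{LS}. They are thus consistent with the conjecture that secure metrics are flat, which we do not address. Nor do we answer the Question for manifolds with nontrivial fundamental group in general.

Several ingredients of the proof have a known origin. The perturbations in section~\ref{position} are of the type used in \cite{KT}. Treating a few families of small cells in successive stages goes back to Nash \cite{Na}. Section~\ref{key} constructs perturbations that are invisible in finitely many directions; for $n(n+1)/2$ special directions such metrics were found by Bialy \cite{Bi}. The linear part of that section follows the method of \cite{Sm} and uses \cite{CM}; a general theory is developed in \cite{IMOT}. Collars with increasing metrics, as in section~\ref{handles}, also occur in constructions of positive Bakry--\'Emery curvature \cite{Li}.

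\section{Labels, Jacobi fields, and unstable segments}\label{prelim}

We fix $x\in M$ and put $m=n-1$. Let $S\subset T_xM$ be the unit sphere, and set $\ga_v(t)=\exp_x(tv)$. All our perturbations vanish near $x$. We call $(v,t)$, $t>0$, a {\em label} of the point $\ga_v(t)$. The label is {\em conjugate} if $\ga_v(t)$ is conjugate to $x$ along $\ga_v$. Two distinct labels of the same point are {\em tangent} if the two velocities there agree up to sign. Closures and interiors of sets of labels are taken in $S\times[0,\infty)$.

\begin{lem}\label{secure_lem}
If $x$ is finitely focused, then $x,y$ is secure for all $y$ in an open set of full measure.
\end{lem}

\begin{proof}
Let $y\notin B\cup\{x\}$ be a regular value of $\exp_x$ on the closed ball of radius $T$. Such points form an open set of full measure. Finitely many geodesics of length at most $T$ join $x$ with $y$. Add to $B\setminus\{x\}$ one point, other than $x$ and $y$, from each of them. Any geodesic from $x$ to $y$ has a subsegment from $x$ to $y$ whose interior avoids $x$ and $y$. This subsegment meets the enlarged set.
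\end{proof}

Let $\theta$ be a chart on $S$ and let $A(t)=\bo\ga_v(t)/\bo\theta$. For a normal field $J$ along $\ga_v$ we put, at nonconjugate times,
$$
\xi=A^{-1}J,\qquad \eta=A^TJ'-A'^TJ,\qquad c=(A^TA)^{-1}.
$$
Since $A^TA'$ is symmetric, the Jacobi equation with a forcing term $f$ becomes
\begin{equation}\label{jacobi_eq}
\xi'=c\,\eta,\qquad \eta'=A^Tf.
\end{equation}
For a Jacobi field, $\eta$ is constant, also across conjugate times. Moreover,
\begin{equation}\label{shear_eq}
\xi(t)=\xi(s)+C(s,t)\,\eta
\end{equation}
with a matrix $C(s,t)$, which is symmetric because the flow is symplectic. If $[s,t]$ contains no conjugate time, then $C(s,t)=\int_s^tc$ is positive definite. The Jacobi fields vanishing at $x$ are those with $\eta=0$.

\begin{lem}\label{negative_lem}
Let $s<s'$ be nonconjugate times with a conjugate time between them. If no point of $\ga_v|_{(s,s']}$ is conjugate to $\ga_v(s)$, then $C(s,s')$ has a negative eigenvalue.
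\end{lem}

\begin{proof}
The Jacobi tensor $Y(t)=A(t)C(s,t)$ vanishes at $s$ and is invertible on $(s,s']$. Hence $C(s,t)^{-1}=Y^{-1}A$ extends smoothly to $(s,s']$. Its derivative is $-(Y^TY)^{-1}<0$, and it is singular at the conjugate time.
\end{proof}

A geodesic segment is {\em unstable} if its Morse index, with fixed endpoints, is positive. An unstable segment $\ga_v|_{[a,b]}$, $a>0$, contains a conjugate time. By the Morse index theorem, $x$ is an unstable point if and only if every $\ga_v|_{[a,\infty)}$ contains an unstable segment. In that case, by compactness, for every $a$ there is $b$ such that all segments $\ga_v|_{[a,b]}$ are unstable.

\section{Outline of the proof of Theorem 2}\label{outline}

A small lens can focus a narrow beam of geodesics from $x$ at a point. Two difficulties arise when we try to do this for all beams.

First, the geodesics that pass through the rim of a lens are scattered, and they form new caustics. Focusing them with smaller lenses leads to an infinite regress. We avoid it by undoing each lens after it has done its work, which becomes possible once the beam has passed $m$ conjugate points of its own. Then a bounded number of lens arrays, all of the same small period $\ve$, focus every geodesic in turn. Section~\ref{model} carries this out in a model that describes the limit $\ve\to0$.

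Second, the front from $x$ sweeps over $M$ many times, so a lens meant for one sheet of the front disturbs all the others. As $\ve\to0$ these disturbances average out (section~\ref{average}), and we obtain approximate focusing. To make it exact, we need corrections that act on one sheet only. The Key Lemma of section~\ref{key} provides them up to an error in a finite-dimensional space. In section~\ref{exact} we remove this error by Brouwer's fixed point theorem.

Both steps require the sheets to be in general position. This fails along geodesic loops at $x$, so we begin by focusing the nearby directions separately.

\section{Geodesics in general position}\label{position}

\begin{lem}\label{control_lem}
Let $\ga_1,\dots,\ga_k$ be geodesic segments issuing from $x$, and let $P$ be a closed neighbourhood of $x$. Suppose that each $\ga_i$ has a subarc outside $P$ which it traverses only once and which misses $\ga_1,\dots,\ga_{i-1}$. Consider, for each $i$, the endpoint of $\ga_i$, its final direction, and the Lagrangian plane at the endpoint formed by the normal Jacobi fields vanishing at $x$. All these data can be given arbitrary independent first variations by conformal changes supported outside $P$.
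\end{lem}

\begin{proof}
A conformal change supported near the $i$-th subarc does not affect $\ga_1,\dots,\ga_{i-1}$, so it suffices to treat one segment. The values of the conformal factor on the subarc move the endpoint along $\ga_i$. Its normal gradient is an arbitrary forcing term in the Jacobi equation, and so gives any normal variation of the endpoint and the direction. If the variation of the factor vanishes to first order on the subarc, its normal Hessian adds an arbitrary symmetric matrix to the curvature operator. This gives any variation of the plane.
\end{proof}

By parametric transversality, a condition on such segments fails for a generic conformal factor whenever its codimension exceeds the number of free parameters in the labels.

Given a compact set $\Omega$ of labels and a closed neighbourhood $P$ of $x$, call $z\in M\setminus P$ {\em regular} if its labels in $\Omega$ are nonconjugate and any $n$ or fewer of their velocities at $z$ are linearly independent. A regular point has finitely many labels in $\Omega$, and the regular points form an open set. We put $K=m2^m$.

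\begin{prop}\label{prepare_prop}
Let $x$ be an unstable point. After an arbitrarily $C^1$-small change of the metric, there are a compact neighbourhood $P$ of $x$, a compact set $S_0\subset S$, a compact set $\Omega$ of labels, and disjoint compact intervals $I_1<\dots<I_{2n}$, called blocks, with the following properties.
\begin{itemize}
\item[(a)] Every $\ga_v$ with $v\notin S_0$ reaches a fixed finite set, within a fixed time, without leaving $P$.
\item[(b)] No two labels in $\Omega$ are tangent. If $(v,t)\in\Omega$, then $\{v\}\times[0,t]\subset\Omega$.
\item[(c)] For each $v\in S_0$, either each of the first $n$ blocks or each of the last $n$ blocks satisfies the following. We have $\{v\}\times[0,\max I_\beta]\subset\inte\Omega$. The interior of $I_\beta$ contains $K$ disjoint intervals $[s,s']$ such that $\ga_v(s),\ga_v(s')$ are regular and $C(s,s')$ has a negative eigenvalue.
\end{itemize}
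\end{prop}

\begin{proof}
Choose the blocks so that the interior of each contains $K$ disjoint closed intervals on which all $\ga_v$ are unstable. We can place the first $n$ blocks in $(1,T_0-1)$ and the last $n$ in $(4T_0+4,T_1-1)$, for suitable $T_0,T_1$. This survives $C^2$-small perturbations.

{\em Step 1: loops.} After a generic perturbation, no closed geodesic passes through $x$, since for a prime period this is a condition of codimension $2n-1>n$. Then every geodesic through $x$ has only transversal self-intersections, and Lemma~\ref{control_lem} applies to its initial segments, ordered by length. Generically, therefore, $x$ is not conjugate to itself along any loop (codimension $n+1>n$), and no complete geodesic passes through $x$ three times (codimension $2n>n+1$).

Let $E$ be the finite set of $v\in S$ with $\ga_v(t)=x$ for some $0<|t|\le2T_0$. Choose closed neighbourhoods $U\subset\inte U^+$ of $E$ such that the only solutions of $\ga_v(t)=x$ with $v\in U^+$, $0<|t|\le 2T_1$, have $v\in E$ and $|t|\le2T_0$. Let $P_0$ be the union of $\{x\}$ and the segments $\ga_v([0,2T_0+2])$, $v\in E$.

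{\em Step 2: focusing near $E$.} Choose disjoint short closed arcs $\alpha_v\subset\ga_v((2T_0+1,2T_0+2))$, $v\in E$, that contain no crossing point of $P_0$. They miss the loops defining $E$. We change the germ of the metric along each arc in turn. When two arcs lie on the same half-line beyond a loop, we treat the nearer one first.

Take a subarc of $\alpha_v$ without points conjugate to $x$, and a point $b_v\in\alpha_v$ just beyond it. Near the subarc let $\sigma^-$ be the arclength from $x$ along the geodesics close to $\ga_v$. Let $\sigma^+=\mathrm{const}-d(b_v,\cdot)$ agree with $\sigma^-$ on the subarc. Put
$$
\sigma=\sigma^-+\chi(\sigma^-)(\sigma^+-\sigma^-),
$$
where $\chi$ rises from $0$ to $1$ inside the subarc, and multiply the metric by $|d\sigma|^2$. The gradient lines of $\sigma$ become geodesics, so the geodesics close to $\ga_v$ now pass through $b_v$. The factor equals $1$ where $\chi$ is locally constant, and it is $1+O(\dist(\cdot,\alpha_v)^2)$.

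Cut off these factors between the distances $r/2$ and $r$ from the arcs, and let $P$ be the closed $r$-neighbourhood of $P_0$. As $r\to0$, the new metrics converge to the old one in $C^1$ and stay bounded in $C^2$. They are unchanged outside $P$ and near the loops. Their geodesics converge to the old ones, and the loops are nondegenerate. So for small $r$ the defining properties of $E$ and $U^+$ persist.

Call a block {\em admissible} for $v$ if it is one of the first $n$ and $v\notin\inte U$, or one of the last $n$ and $v\in U$. During an admissible block the old geodesic $\ga_v$ is nowhere tangent to $P_0$. Indeed, tangency forces $v\in E$, and then it ends by the time $4T_0+2$. By compactness, the time that the new $\ga_v$ spends in $P$ during an admissible block tends to zero with $r$, uniformly in $v$. Since the curvature stays bounded, the index forms converge. Thus the $K$ intervals remain unstable, and each contains a conjugate time. The bound on the curvature also shows that segments of some fixed length have no conjugate pairs. Hence, for small $r$, Lemma~\ref{negative_lem} applies to any nonconjugate $s,s'$ in two short intervals, on either side of that conjugate time, which $\ga_v$ maps outside $P$. Fix such an $r$. These conclusions survive $C^2$-small perturbations.

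Choose open neighbourhoods $D,D_1$ of $E$ with $\overline D\subset D_1\subset U$, so small that (a) holds for $S_0=S\setminus D_1$. Put
$$
\Omega=\big((S\setminus D)\times[0,T_0]\big)\cup\big((U^+\setminus D)\times[0,T_1]\big).
$$
If $(v,t),(u,s)\in\Omega$ were tangent, with $t\ge s$, then $\ga_v$ would pass through $x$ at one of the times $t\pm s$, and that time would be nonzero. This would give $v\in E$. Hence (b) holds, also after small perturbations.

{\em Step 3: regular points.} We perturb once more, outside $P$. Fix rational times $t_1,\dots,t_n$. Suppose that for some $v$ the points $\ga_v(t_i)$, with $(v,t_i)\in\Omega$, are distinct, lie outside $P$, and are not regular. For each $i$ choose labels witnessing this: one conjugate label, or at most $n$ labels with dependent velocities. Each witness other than $(v,t_i)$ brings $n$ parameters and $n$ equations. For each $i$, the degeneracy is a further condition of positive codimension. By (b), Lemma~\ref{control_lem} applies to all these segments, ordered by length. Since $v$ has only $n-1$ parameters, no such configuration exists generically. So regular points are dense in the part of each $\ga_v$ that has labels in $\Omega$ and lies outside $P$. We can therefore choose $s,s'$ as required in (c).
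\end{proof}

From now on, until section~\ref{handles}, $g$ denotes the metric of Proposition~\ref{prepare_prop}.

\section{A periodic model}\label{model}

Fix $v_0\in S_0$, one of its $n$ blocks, and a chart $\theta$ near $v_0$. To each of the $K$ intervals $[s,s']$ attach a short closed interval ending at $s$ and one starting at $s'$. We call these $2K$ disjoint intervals {\em windows}, and the intervals $[s,s']$ {\em negative gaps}. Let $O$ be a small closed coordinate ball about $v_0$, such that $O\times[0,\max I_\beta]\subset\inte\Omega$ and the geodesics with directions in $O$ map the windows to regular points.

A {\em control} is a smooth function $V(t,\xi)$ on $\R\times\TT^m$, $\TT^m=\R^m/\Z^m$, supported over the interiors of the windows. For each $\theta\in O$ it defines the {\em model flow} on $\TT^m\times\R^m$. In the windows this flow is given by
\begin{equation}\label{model_eq}
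\xi'=c(t,\theta)\,\eta,\qquad\eta'=-\nabla V(t,\xi),
\end{equation}
and elsewhere by \eqref{shear_eq}. It is defined at all nonconjugate times. Let $\Lambda_t$ be the image at time $t$ of the zero section $\eta=0$, taken before the first window. We write $|\xi|$ for the distance from $0\in\TT^m$. Cover $\TT^m$ by the interiors of $2^m$ embedded closed cubes $Z_k$.

\begin{prop}\label{model_prop}
After shrinking $O$, we can find disjoint intervals $[s_k,\tau_k]$, $1\le k\le2^m$, inside the windows, closed intervals $J_k\subset(s_k,\tau_k)$, and a constant $R_0$ with the following property. Let $O'\subset\inte O$ be compact, and let $\rho>0$ be small. Then there is a smooth family of controls $V(t,\theta,\xi)$, supported over any prescribed neighbourhood of $O'$ in $\inte O$, such that:
\begin{itemize}
\item[(a)] After the last window, $\Lambda_t$ is the zero section.
\item[(b)] At a nonconjugate time $t$, $\Lambda_t$ is a smooth graph over $\{|\xi|>R\rho\}$. Here $R=R(t,\theta)$ is locally bounded and independent of $\rho$.
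\item[(c)] Let $\theta\in O'$. Then $V=0$ for $t\in[s_k,\tau_k]$. For $t\in J_k$, $\Lambda_t$ is a smooth graph, which over $\{|\xi|\le\rho/R_0\}$ is given by
$$
\eta=-C(t,\tau_k)^{-1}\xi.
$$
The trajectories starting in $Z_k$ satisfy $|\xi(t)|\le\rho^3$ for $t\in J_k$.
\end{itemize}
\end{prop}

\begin{proof}
Let $u(t,\xi)$ be a smooth function, with $t$ in a subinterval of a window. The control
\begin{equation}\label{hj_eq}
V=-\bo_tu-\tfrac12\langle c\nabla u,\nabla u\rangle
\end{equation}
carries the graphs $\eta=\nabla u(t,\cdot)$ into one another, and moves their points by $\xi'=c\nabla u$. If $u$ vanishes near both ends of the subinterval, we call it a {\em wind}. A wind maps the zero section diffeomorphically onto itself.

We build $V$ in $2^m$ consecutive stages, each of which returns the zero section to itself. The $k$-th stage uses $2m$ consecutive windows and the $m$ negative gaps among them. Choose $s=s_k<\tau=\tau_k$ inside the first of these windows, and $J_k\subset(s,\tau)$.

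{\em Step 1: winds after the time $\tau$.} Take winds equal to $\frac12\langle D(t)\xi,\xi\rangle$ near $\xi=0$, with $D(t)$ symmetric. Near the origin the model flow is then linear. Let $X'=cDX$, $X(s)=I$. In the variables given by $\xi=X\hat\xi$, $\eta=D\xi+X^{-T}\hat\eta$, the equations become
$$
\hat\xi'=X^{-1}cX^{-T}\hat\eta,\qquad\hat\eta'=0.
$$
Thus, if $s^*$ is a time in the last window after all these winds, the flow from $s$ to $s^*$ near the origin is
\begin{equation}\label{linear_eq}
(\xi,\eta)\mapsto\big(X(s^*)(\xi+\widetilde C\eta),\,X(s^*)^{-T}\eta\big).
\end{equation}
Here $\widetilde C$ is the integral of $X^{-1}cX^{-T}$ over the parts of the windows in $[s,s^*]$, plus the sum of $X^{-1}CX^{-T}$ over the intervals between these windows.

We claim that $\widetilde C$ can be made negative definite. A fast wind multiplies $X$ by a matrix close to $\exp(cD_0)$, with $D_0$ any symmetric matrix, and these matrices generate $GL^+(m)$. So in an arbitrarily short time we can move $X$ close to any given element of $GL^+(m)$, within a compact set independent of the time used. For the matrix $C$ of the $l$-th negative gap choose $a_l$ with $\langle Ca_l,a_l\rangle=-1$. During that gap let $X^{-1}$ be close to $\kappa e_la_l^T$, where $e_l$ is the $l$-th basis vector and $\kappa$ is large. (For $m=1$ take $a_l>0$.) At all other times after $\tau$, apart from very short transitions, let $X^{-1}$ be close to $0$. Then $\widetilde C$ is close to $C(s,\tau)-\kappa^2I$, which proves the claim at $v_0$. Shrink $O$ so that $\widetilde C<0$ throughout $O$, for all stages. None of this depends on $\rho$.

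{\em Step 2: the lens.} Put $C_0=C(s,\tau)$, and choose $\delta>0$ with $\delta C_0^{-1}<-\widetilde C^{-1}$ on $O$. There is a compactly supported radial function $f$ on $\R^m$ with $\nabla f(\xi)=-\xi$ for $|\xi|\le1$ and $-I\le\Hess f\le\delta I$. Indeed, take $f'(r)=-\psi(r)$, where $\psi\ge0$ has compact support, $\psi(r)=r$ on $[0,1]$, and $-\delta\le\psi'\le1$. For $\lambda\in[0,1]$ set
$$
\varphi(\xi)=\lambda\rho^2f\big(C_0^{-1/2}\xi/\rho\big).
$$
Under the flow with $V=0$, the graph of $\nabla\varphi$, taken at time $s$, stays a graph from slightly before $s$ up to any time less than $\tau$. Let $u^0(t,\xi)$ be its generating function, vanishing away from the origin. Apply \eqref{hj_eq} to $\chi(t)u^0$, where $\chi$ rises from $0$ to $1$ just before $s$. Then $\Lambda_s$ is the graph of $\nabla\varphi$. For $\lambda=1$, its central part passes through $\xi=0$ at time $\tau$. This gives the formula in (c).

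For small $\rho$, the trajectories coming from the support of $\varphi$ stay in the linear zone of Step~1, within $R\rho$ of the origin. The others stay on the graph of the current wind, or on the zero section. This gives (b). Since $\Hess\varphi<-\widetilde C^{-1}$, the matrix $I+\widetilde C\Hess\varphi$ is invertible. By \eqref{linear_eq}, the projection $\Lambda_{s^*}\to\TT^m$ is a local diffeomorphism. It has degree one, so it is a diffeomorphism. Hence $\Lambda_{s^*}$ is the graph of the gradient of a function supported near the origin. Its free evolution remains such a graph for a short time. During that time we cut off the generating function, using \eqref{hj_eq} again, and return to the zero section.

{\em Step 3: winds before the lens.} Let $\Psi_\theta$ be the diffeomorphism of the zero section produced by the earlier stages. Choose a function $w$ on $\TT^m$ that equals $-|\cdot|^2$ in the coordinates of an embedded closed ball containing $Z_k$ in its interior. Let $z_k$ be the centre of the ball. For a bump function $\chi(t)\ge0$ and large $\mu$, the wind $\mu\chi(t)\,w\circ\Psi_\theta^{-1}$ moves $\Psi_\theta(Z_k)$ into any given neighbourhood of $\Psi_\theta(z_k)$. A further wind moves $\Psi_\theta(z_k)$ to $0$: along a path depending smoothly on $\theta$, take $u$ linear near the moving point, with $c\nabla u$ equal to its velocity. The origin is fixed during Steps 1 and 2. So for large $\mu$ the last assertion of (c) holds, for $\lambda=1$ and all $\theta\in O$.

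{\em Step 4: cutting off.} Multiply all winds by a cutoff function $\chi_1(\theta)$, and put $\lambda=\chi_2(\theta)$. Here $\chi_2=1$ on $O'$ and $\chi_1=1$ near the support of $\chi_2$. Where $\lambda=0$ only winds act, so (a) and (b) hold for all $\theta$.
\end{proof}

\section{Approximate focusing}\label{average}

Near a nonconjugate label, labels serve as coordinates on $M$. So a geodesic $\ga_v(t)$ passing nearby lifts to a curve of labels $(u(t),s(t))$. We call the lift {\em transversal} if $u'(t)\ne0$.

\begin{lem}\label{chart_lem}
Every direction lies in a chart $\theta$ with the following property. For every transversal lift in the domain of the chart, and every $\mu\in\Z^m\setminus\{0\}$, the function $\mu\cdot\theta(u(t))$ has only isolated critical points.
\end{lem}

\begin{proof}
The quadruples $(v,t,u,s)$ that occur in transversal lifts form a manifold of dimension $n$. Replace a given chart $\theta$, on a smaller domain, by $\theta+q(\theta)$, with $q$ a small polynomial map of degree at most $n+1$. Since $u'\ne0$, the first $n+1$ derivatives of $\mu\cdot(\theta+q(\theta))(u(t))$ depend submersively on $q$. By Sard's theorem, for almost every $q$ they never vanish simultaneously.
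\end{proof}

For every $v_0\in S_0$ use such a chart, and make the choices of Proposition~\ref{model_prop} for each of its $n$ blocks. For each interval $J_k$, pass a small hypersurface through a point of $\ga_{v_0}(\inte J_k)$, transversal to the finitely many velocities there that have labels in $\Omega$. If it is small enough, all geodesics with labels in $\Omega$ cross it transversally. Shrink $O$ so that each $\ga_v$, $v\in O$, crosses a compact piece of it during $\inte J_k$.

Since $\dim S=n-1$, we can cover $S_0$ by finitely many arbitrarily small compact sets, divided into $n$ families of pairwise disjoint sets. We call them {\em patches}. Let each patch $a$ lie in the interior of one of the balls $O$, which we denote by $O_a$. If $a$ belongs to the $l$-th family, assign to it the $l$-th of the $n$ blocks of that ball. Apply Proposition~\ref{model_prop} with $O'=O'_a$ a small compact neighbourhood of the patch, and with the same $\rho$ for all patches. We obtain controls $V_a$ in charts $\theta_a$. Controls in the same block have disjoint supports in $S$. Let $\Omega_1\subset\inte\Omega$ be the union of the compact sets $O_a\times[0,\max I_{\beta(a)}]$, where $I_{\beta(a)}$ is the block of $a$.

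Define a smooth function on $M$ and a Hamiltonian by
$$
W_\ve(z)=\sum_a\ \sum_{\ga_v(t)=z}V_a\big(t,\theta_a(v),\theta_a(v)/\ve\big),\qquad
H_\ve=\tfrac12|p|^2+\ve^2W_\ve(z).
$$
The function $W_\ve$ vanishes near $P$. The trajectories of energy $\frac12$ are, up to parameterization, the geodesics of $(1-2\ve^2W_\ve)g$.

Let $\phi_t$ be the geodesic flow of $g$ on $T^*M$. We write a trajectory close to $\ga_v$ as $\phi_t(v+\ve\zeta(t))$, in a chart near the fibre over $x$, and call $\zeta$ the {\em rescaled} trajectory. Let $J(t)$ be the projection to $TM$ of $d\phi_t\,\zeta(t)$.

\begin{lem}\label{average_lem}
Let $\ve\to0$ and $(v_\ve,T_\ve)\to(v,T)$ in $\Omega$. Suppose that $\theta_a(v_\ve)/\ve$ converges to some $\xi_a\in\TT^m$ whenever $v\in O_a$. Then the rescaled flow about $\ga_{v_\ve}$ between any two times in $[0,T_\ve]$ converges. The convergence is uniform in these times and on bounded sets of initial data, with all derivatives in the initial data. On normal fields, and during the block of $a$, the limit is the model flow of $V_a(\cdot,\theta_a(v),\cdot)$ with $\xi=\xi_a+A^{-1}J$. Where no $V_a$ acts, it is the Jacobi flow.
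\end{lem}

\begin{proof}
The derivative $\zeta'$ is the pull-back by $\phi_t$ of the force $-\ve\,dW_\ve$. Up to $O(\ve)$, this force is the sum of the terms
\begin{equation}\label{force_eq}
-\nabla V_a\Big(s(t),\ \theta_a(u(t)),\ \frac{\theta_a(u(t))}\ve+d\theta_a(J)\Big)\cdot d\theta_a
\end{equation}
over the lifts $(u(t),s(t))$ of $\ga_{v_\ve}$ to the supports of the controls. Hence $\zeta'$ is bounded, together with all its derivatives in $\zeta$. By \eqref{jacobi_eq}, the lift $(v_\ve,t)$ gives the model force in the limit.

All other lifts are transversal, by Proposition~\ref{prepare_prop}(b). Expand \eqref{force_eq} in a Fourier series in the periodic variable. There is no constant term. By Lemma~\ref{chart_lem} and integration by parts away from the critical points of the limiting phase, the integral of each term over any time interval tends to zero. The same holds for the derivatives in $\zeta$. The claim follows from the Arzel\`a--Ascoli theorem and the integral form of the equation.
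\end{proof}

In the limit, the trajectories issuing from $x$ fill $\Lambda_t$, since each earlier patch restores the zero section. We use the lemma together with compactness to obtain uniform estimates as $\ve\to0$. Near a given time we also rescale $t$ by $\ve$; the equation then bounds all derivatives in the rescaled time.

Let the index $i$ run over the triples $(a,k,v_i)$ with $v_i\in O'_a$ and $\theta_a(v_i)\in\ve\Z^m$. We will choose a time $t_i\in J_k$ and put
$$
z_i=\ga_{v_i}(t_i),\qquad b_i=\ga_{v_i}(\tau_k).
$$
The points $z_i$ lie in a fixed compact set of regular points. Let $(v_{ij},t_{ij})$, $0\le j\le\nu_i$, be the labels of $z_i$ in $\Omega$, with $j=0$ for $(v_i,t_i)$. Take normal coordinates at $z_i$ with last axis along $\ga_{v_i}'(t_i)$, and let $\omega_{ij}\in\R^n$ be the velocities of these labels. Divide the coordinates by $\rho^2\ve$ to get coordinates $y=(y',y_n)$. We use the maximum norm for $y$, and define the {\em box} $Q_i=\{|y|\le1\}$. Covectors keep their components in the unscaled coordinates. Estimates in a box refer to the $C^\ell$ norm in $y$, for every fixed $\ell$.

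\begin{prop}\label{box_prop}
If $\rho$ is small and fixed, then for small $\ve$ the times $t_i$ can be chosen so that the following statements hold.
\begin{itemize}
\item[(a)] The boxes $3Q_i$ are pairwise disjoint and miss $P$.
\item[(b)] For each $j$, the trajectories from $x$ with labels near $(v_{ij},t_{ij})$ cover $3Q_i$ exactly once. Their momenta form a closed one-form $p_{ij}=\omega_{ij}+O(\ve)$, the $j$-th {\em sheet}. The map from rescaled labels to $y$, and its inverse, have bounded derivatives. Every label in $\Omega_1$ whose trajectory is in $3Q_i$ lies on one of the sheets.
\item[(c)] The trajectories of energy $\frac12$ arriving at $b_i$ with velocity near $\ga_{v_i}'(\tau_k)$, followed backwards, define on $3Q_i$ a closed one-form $p_i^+=p_{i0}+o(\ve)$. They meet no other box between $3Q_i$ and $b_i$.
\item[(d)] For any fixed $C$, a geodesic segment with labels in $\Omega$ passes within $C\ve$ of only $o(1/\ve)$ boxes.
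\item[(e)] There is $c_0>0$ such that every $v\in S_0$ has an index $i$ with the following property. All trajectories with directions within $c_0\ve$ of $v$ cross $Q_i$ on the sheet $p_{i0}$, with $|y'|\le\frac18$.
\end{itemize}
\end{prop}

\begin{proof}
The labels in $\Omega$ of all possible points $z_i$ form a compact set of nonconjugate labels. Let $R\ge1$ bound the function in Proposition~\ref{model_prop}(b) on this set. We require
\begin{equation}\label{avoid_eq}
\dist\big(\theta_{a'}(v_{ij})/\ve,\ \Z^m\big)>2R\rho\qquad\text{whenever } j\ge1,\ v_{ij}\in O_{a'}.
\end{equation}
As $t_i$ varies, the labels with $j\ge1$ move along transversal lifts. By Lemma~\ref{chart_lem} and Weyl's criterion, $\theta_{a'}(v_{ij})/\ve$ equidistributes modulo $\Z^m$ as $\ve\to0$. So in any time interval of fixed length, \eqref{avoid_eq} fails for a proportion of at most $C\rho^m+o(1)$ of the times, uniformly in $i$. The constant depends on $R$ and on the numbers of sheets and patches, but not on $\rho$. For small $\rho$ we can thus satisfy \eqref{avoid_eq} with $t_i$ within $o(1)$ of the time when $\ga_{v_i}$ crosses the hypersurface chosen above.

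In the variable $\xi$, a box has diameter at most $C\rho^2$, with $C$ independent of $\rho$. This is much smaller than $\rho$. Hence (b) follows from Lemma~\ref{average_lem}, using \eqref{avoid_eq} and Proposition~\ref{model_prop}(b) for $j\ge1$, and Proposition~\ref{model_prop}(c) for $j=0$. For its last assertion, note that trajectories stay within $O(\ve)$ of the geodesics with the same labels.

The two families of trajectories compared in (c) have the same limit over the box, namely $\eta=-C(t,\tau_k)^{-1}\xi$. Hence $p_i^+=p_{i0}+o(\ve)$. Between the box and $b_i$ they satisfy $|\xi|\le C\rho^2$, again with $C$ independent of $\rho$. Suppose that $3Q_i$, or one of these trajectories, meets $3Q_{i'}$. Then $z_{i'}$ has a label $(u,s)\in\Omega$ with $\theta_a(u)$ within $C'\rho^2\ve$ of $\theta_a(v_i)$, and with $s$ within $O(\ve)$ of $[t_i,\tau_k]$. By \eqref{avoid_eq} for $i'$, this label is $(v_{i'},t_{i'})$. So $i'$ has the same block as $i$, hence the same patch, the same $k$, and the same lattice point. This proves (a) and (c).

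The boxes lie within $o(1)$ of finitely many hypersurfaces, which our geodesics cross transversally. So each geodesic spends time $o(1)$ near boxes. The boxes are disjoint and have size comparable to $\ve$, which gives (d).

Finally, let $v$ lie in the patch $a$. In the limit, its trajectory enters the block of $a$ in some cube $Z_k$. During $J_k$ it is within $\rho^3$ of a lattice point, and so $|y'|\le C\rho$ in the corresponding box. The bounds on derivatives extend this to nearby directions, which gives (e).
\end{proof}

We now fix $\rho$. Constants may depend on it from here on.

\section{The key lemma}\label{key}

Let $Q=[-1,1]^n$. Let $\omega=(\omega_0,\dots,\omega_\nu)$ range over a compact set of tuples of unit vectors in $\R^n$, any $n$ or fewer of which are linearly independent. For a symmetric tensor field $h$ and functions $u=(u_0,\dots,u_\nu)$ put
$$
L_\omega(h,u)_j=\tfrac12h(\omega_j,\omega_j)+\omega_j\cdot\nabla u_j.
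$$
Fix $\beta\in C_c^\infty(\inte Q)$ with integral $1$. For $d\in\mathbb N$ let $\mathcal E$ be the span of the functions $\bo^\alpha\beta$, $|\alpha|<d$. Let $\Pi\varphi$ be the unique element of $\mathcal E$ with the same moments of degree less than $d$ as $\varphi$. We fix an integer $s>n/2+1$ and write $\|\cdot\|$ for the norm of the Sobolev space $H^s$.

\begin{lem}[Key Lemma]\label{key_lem}
For a suitable $d$ the following holds. Let $\mathcal N(y,h,\nabla u)$ be an $\R^{\nu+1}$-valued polynomial in $(h,\nabla u)$ of degree at most three, without constant term. Suppose that its coefficients are smooth near $Q$, with a given bound in $C^s(Q)$. Let $F$ be a smooth $\R^{\nu+1}$-valued function supported in $Q$, with $\Pi F=0$ and $\|F\|\le1$. Then, for $\ve$ below a uniform threshold, there are smooth $h,u$ supported in $Q$, and $e'\in\mathcal E^{\nu+1}$, such that
\begin{equation}\label{key_eq}
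L_\omega(h,u)+\ve\mathcal N(y,h,\nabla u)=F+e',
\end{equation}
$$
\|h\|+\|\nabla u\|\le C\|F\|,\qquad|e'|\le C\ve\|F\|.
$$
The constant is uniform. For fixed $\omega$, the vector $e'$ depends continuously on $F$ and $\mathcal N$.
\end{lem}

\begin{proof}
The symbol of $L_\omega$ is surjective at every $\zeta\in\mathbb C^n\setminus\{0\}$. Indeed, at most $n-1$ of the numbers $\omega_j\cdot\zeta$ vanish. The corresponding $\omega_j$ are independent, so $h$ can prescribe those components, and the $u_j$ prescribe the others. By the Nullstellensatz, applied to the maximal minors, and by Cramer's rule, there are $d$ and constant coefficient operators $q_\alpha$ with
$$
L_\omega q_\alpha=\bo^\alpha I,\qquad|\alpha|=d.
$$
Passing to homogeneous parts, we may assume that the $h$-component of $q_\alpha$ has order $d$ and its $u$-component has order $d-1$. The existence of the $q_\alpha$ amounts to the surjectivity of a linear map between finite-dimensional spaces. This condition is open in $\omega$ and persists when $d$ increases. By compactness, one $d$ serves for all $\omega$, with bounded $q_\alpha$.

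The Bogovski\u\i\ operator $\mathcal B$ satisfies $\operatorname{div}\mathcal B\varphi=\varphi-(\int\varphi)\beta$. By \cite[Theorem 3.2 and section 3.1]{CM}, it is a pseudodifferential operator of class $S^{-1}_{1,0}$, and it preserves the property of being supported in $Q$. Cutting it off outside a neighbourhood of $Q$ and iterating it $d$ times, we obtain operators $\mathcal B_\alpha$ of order $-d$, with compactly supported kernels, which preserve supports in $Q$. For $\varphi$ supported in $Q$, the difference $\varphi-\sum_{|\alpha|=d}\bo^\alpha\mathcal B_\alpha\varphi$ lies in $\mathcal E$. Comparing moments, we see that it equals $\Pi\varphi$. Thus $\mathcal R=\sum q_\alpha\mathcal B_\alpha$ satisfies
$$
L_\omega\mathcal R\varphi=\varphi-\Pi\varphi.
$$
If $(h,u)=\mathcal R\varphi$, then $(h,\nabla u)=\mathcal S\varphi$ for an operator $\mathcal S$ of order zero.

Since $H^s$ is an algebra, the contraction principle solves
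\begin{equation}\label{contract_eq}
\varphi+\ve\mathcal N(y,\mathcal S\varphi)=F
\end{equation}
for $\varphi\in H^s$ supported in $Q$. The solution satisfies $\|\varphi\|\le C\|F\|$ and depends continuously on the data. Then \eqref{key_eq} holds with $e'=-\Pi\varphi=\ve\,\Pi\mathcal N(y,\mathcal S\varphi)$.

It remains to show that $\varphi$ is smooth. Suppose that $\varphi\in H^{s+\ell}$. Apply to \eqref{contract_eq} a derivative $\bo^\alpha$ of order $\ell$ and a difference quotient $\Delta$. The commutators of $\mathcal S$ with first derivatives and with difference quotients are uniformly of order zero. So we obtain
$$
(I+\ve\,G\,\mathcal S)\,\Delta\bo^\alpha\varphi=\text{terms bounded in }H^s,
$$
where $G$ is a matrix function whose $H^s$ norm is bounded independently of $\ell$. The operator on the left is invertible on $H^s$ for $\ve$ below a threshold independent of $\ell$. Hence $\varphi\in H^{s+\ell+1}$.
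\end{proof}

\section{Unstable points can be finitely focused}\label{exact}

\begin{thm}\label{focus_thm}
A metric with an unstable point $x$ is a $C^1$ limit of metrics for which $x$ is finitely focused.
\end{thm}

\begin{proof}
We continue with the construction of section~\ref{average}.

{\em Step 1: potentials that act on a single sheet.} Let $\Phi_{ij}(y)$ be smooth functions supported in $Q_i$. We define a modified family of trajectories $\Gamma(v,t)\in T^*M$, with $\Gamma(v,0)=v$. It follows the Hamiltonian $H_\ve+\ve\Phi_{ij}$ while the label $(v,t)$ is within $C_1\ve$ of $(v_{ij},t_{ij})$, and $H_\ve$ otherwise. Here $C_1$ is a large constant.

In the equation for the rescaled trajectory, $\Phi_{ij}$ contributes a force of size $O(\|\Phi_{ij}\|_{C^1}/\ve)$ during a time $O(\ve)$. The derivatives in $\zeta$ behave in the same way. Suppose that the norms $\|\Phi_{ij}\|_{C^{\ell+1}}$ of the terms switched on near any one trajectory have sum at most $\delta\le1$. Then Gronwall's inequality shows that
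\begin{equation}\label{stable_eq}
\text{the rescaled trajectories change by }O(\delta)\text{ in }C^\ell.
\end{equation}
In particular, for large $C_1$ the switching takes place outside the box. So $\Gamma$ is smooth, has energy $\frac12$, and is Lagrangian. If $\delta=o(1)$ for every $\ell$, then Proposition~\ref{box_prop}(b) persists on $2Q_i$, and (e) persists with $|y'|\le\frac14$.

{\em Step 2: exact focusing by such potentials.} Take $d$ and $\mathcal E$ from the Key Lemma, for all the tuples $(\omega_{ij})_j$ that can occur. Let $e=(e_{ij})$ be a family of elements of $\mathcal E$ with $|e_{ij}|\le\ve$. We will set
$$
\Phi_{ij}=e_{ij}\quad(j\ge1),\qquad\Phi_{i0}=e_{i0}+F_i.
$$
By Proposition~\ref{box_prop}(d), the $e_{ij}$ contribute $o(1)$ to the sums in Step~1.

The {\em level} of the index $i=(a,k,v_i)$ is the pair $(\beta(a),k)$, ordered lexicographically. The number of levels is fixed. We define $F_i$ by induction on the level. Switch on all $F_{i'}$ of lower level and all $e_{i'j}$ except $e_{i0}$. Let $d\sigma^-$ be the resulting sheet with $j=0$ over $2Q_i$. Write $p_i^+=d\sigma^+$, with $\sigma^+=\sigma^-$ at $z_i$. Put
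$$
\sigma=\sigma^-+\chi(y_n)(\sigma^+-\sigma^-),\qquad G_i=\ve^{-1}\big(\tfrac12-H_\ve(d\sigma)\big),
$$
where $\chi=0$ for $y_n\le-\frac12$ and $\chi=1$ for $y_n\ge\frac12$. Then $G_i=0$ for $|y_n|\ge\frac12$. Define
$$
F_i=\kappa(y')\,(G_i-e_{i0})+F_i^0.
$$
Here $\kappa=1$ for $|y'|\le\frac13$ and $\kappa=0$ for $|y'|\ge\frac12$. The term $F_i^0$ is a combination of fixed smooth functions supported in $Q\cap\{|y'|>\frac12\}$. It depends linearly on the moments of the first term, and is chosen so that $\Pi F_i=0$.

Only a bounded number of the $F_{i'}$ are switched on near any one trajectory. So, by induction, \eqref{stable_eq} and Proposition~\ref{box_prop}(c) give $d\sigma^+-d\sigma^-=o(\ve)$. Consequently
\begin{equation}\label{small_eq}
\|F_i\|_{C^\ell}=o(1)\quad\text{for every }\ell,
\end{equation}
uniformly in $i$ and $e$.

Now switch on everything. The trajectories arriving at $Q_i$ on the sheet $j=0$ are not affected by the other $F_{i'}$ of the same or higher level. Those of other patches in the same block concern distant directions. Those with a later block or a larger $k$ act later. Those with the same patch and the same $k$ sit at other lattice points, whereas our trajectories stay within $C\rho^2$ of their own lattice point during $J_k$.

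On $\{|y'|\le\frac13\}$ we have $\Phi_{i0}=G_i$. There the graph of $d\sigma$ lies in the energy level $\frac12$ of $H_\ve+\ve\Phi_{i0}$, and so it is invariant. Hence a trajectory that enters $Q_i$ on this sheet with $|y'|\le\frac14$ leaves on the graph of $p_i^+$. By Proposition~\ref{box_prop}(c), it then reaches $b_i$. Using (e), we conclude:
\begin{itemize}
\item[$(*)$] For every $v\in S_0$ there are an index $i$ and a continuous function $\tau(v')$, defined for $v'$ within $c_0\ve$ of $v$, such that $\Gamma(v',\tau(v'))$ lies over $b_i$.
\end{itemize}

{\em Step 3: replacing the potentials by a metric.} Let $p_{ij}$ now denote the sheets of $\Gamma$. They satisfy $H_\ve(p_{ij})+\ve\Phi_{ij}=\frac12$. We seek $h_i$ and $u_{ij}$, supported in $Q_i$, such that the Hamiltonian
$$
H'=H_\ve+\frac\ve2\sum_ih_i(p,p)
$$
satisfies
\begin{equation}\label{eikonal_eq}
H'(p_{ij}+\ve\nabla_yu_{ij})=\tfrac12\qquad\text{for all }i,j.
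\end{equation}
In the box, $p_{ij}=\omega_{ij}+O(\ve)$ and $g=I+O(\ve^2)$. After expansion and division by $\ve$, equation~\eqref{eikonal_eq} therefore reads
$$
L_{\omega_i}(h_i,u_i)+\ve\mathcal N_i(y,h_i,\nabla u_i)=(F_i,0,\dots,0)+(e_{ij})_j,
$$
with $\mathcal N_i$ as in the Key Lemma. That lemma solves this equation with some $e'$ in place of $e$. By \eqref{small_eq}, $|e'_{ij}|=o(\ve)$. For fixed $\ve$, the functions $F_i$ and the sheets depend continuously on $e$. Thus, for small $\ve$, the map $e\mapsto e'$ is a continuous self-map of the finite-dimensional compact convex set $\{|e_{ij}|\le\ve\}$. At a fixed point, \eqref{eikonal_eq} holds, and $h_i,\nabla u_{ij}=o(1)$ in $C^1$.

The trajectories of $H'$ with energy $\frac12$ are reparameterized geodesics of the smooth metric
$$
g'=(1-2\ve^2W_\ve)\Big(g^{-1}+\ve\sum_ih_i\Big)^{-1}.
$$
It equals $g$ on $P$, and it tends to $g$ in $C^1$ as $\ve\to0$.

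{\em Step 4: the geodesics of $g'$.} Define $\Gamma'$ on $\Omega_1$ by replacing each sheet $p_{ij}$ of $\Gamma$ with $p_{ij}+\ve\nabla_yu_{ij}$. The maps $\Gamma$ and $\Gamma'$ have the same projection to $M$. The new one-forms are closed and satisfy \eqref{eikonal_eq}. Hence the Hamiltonian field of $H'$ is tangent to $\Gamma'$, and it induces a vector field on $\Omega_1$. This field is $\bo_t$ at labels not lying over a box. By Proposition~\ref{box_prop}(b), it is $\bo_t+o(\ve)$ at the others.

For $v\in S_0$, the integral curve starting at $(v,0)$ therefore keeps its direction within $o(\ve)$ of $v$. So it crosses the graph $t=\tau(v')$ in $(*)$. This means that the $g'$-geodesic with initial direction $v$ passes through $b_i$, within a bounded time. The directions outside $S_0$ are covered by Proposition~\ref{prepare_prop}(a), since the metric on $P$ has not changed.
\end{proof}

\section{Secure pairs on simply connected manifolds}\label{handles}

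To prove Theorem~1 we need a metric with an unstable point. Call a metric on a compact manifold $N$ {\em good} if $\bo N$ is strictly convex or empty, and every geodesic $\R\to N$ has a pair of conjugate points. A euclidean ball is good, since it contains no such geodesic.

\begin{lem}\label{handle_lem}
Let $N'$ be obtained from the $n$-manifold $N$ by attaching a handle of index $k\ge2$. If $N$ has a good metric, then so does $N'$.
\end{lem}

\begin{proof}
Let $k<n$. On the product of the hyperbolic space $\mathbb H^{n-k}$ and the unit sphere $S^k$ take the warped metric $g_{\mathbb H}+\cosh^2\!\sigma\,g_{S^k}$, where $\sigma$ is the distance from the origin of $\mathbb H^{n-k}$. Put $y=\tanh\sigma$, and let $r$ be the distance from the south pole in $S^k$. Choose a smooth convex function $\psi(r)$ with $\psi=0$ for $r\le\pi/8$, $\psi'>0$ for $r>\pi/8$, and $\psi(\pi/4)=\frac14$. Consider the hypersurfaces
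$$
\Sigma_\lambda=\{y^2+\lambda\psi(r)=\tfrac14\},\qquad0\le\lambda\le1,
$$
each bounding the region where the left side is smaller.

The tube $\Sigma_0$ is strictly convex, and each $\Sigma_\lambda$ is strictly convex at its points with $r<\pi/2$. Indeed, the $(r,\sigma)$-plane is hyperbolic, and its geodesics are the solutions of $y''=y$. The profile of $\Sigma_\lambda$ is concave, so it has $y''<y$ where $y>0$. The warping functions $\sinh\sigma$ and $\cosh\sigma\sin r$ of the remaining directions increase along the outer normal. At $y=0$ the profile has the form $r=r_1-\mathrm{const}\cdot y^2+\dots$ with a positive constant, which gives strict convexity there too.

Our handle is
$$
\mathcal H=\{r\ge\pi/8,\ \tfrac14-\psi(r)\le y^2\le\tfrac14\}.
$$
Its inner boundary $\mathcal H\cap\Sigma_1$ is a copy of $S^{k-1}\times D^{n-k}$. Identify a neighbourhood of it in $\Sigma_1$ with a neighbourhood of the attaching region in $\bo N$. In normal coordinates along $\Sigma_1$ the metric is $dt^2+h_t$ with $\bo_th_t>0$. By a partition of unity, extend $h_t$, for small $|t|$, to a family on all of $\bo N$ with the same property. Rescale this metric, together with that of $\mathcal H$, so that $h_0$ exceeds the metric of $\bo N$. Then we can insert a collar between $N$ and the level $t=0$, with a metric $dt^2+h_t$, $\bo_th_t>0$, that fits smoothly at both ends. Let $N_+$ be the union of $N$ and the collar. Then $N_+\cup\mathcal H$ is diffeomorphic to $N'$, and its boundary is smooth and strictly convex.

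Consider a geodesic $\R\to N_+\cup\mathcal H$. In the collar $t''\ge\mathrm{const}\cdot(1-t'^2)$ along geodesics, with a positive constant. So a geodesic that stays in $N_+$ stays in $N$, and has conjugate points. Otherwise, consider a maximal time interval that it spends in $\mathcal H\setminus N_+$. There its projection to $S^k$ is constant, or runs along a great circle with speed bounded below. If the interval is unbounded, the projection is not constant, since geodesics of $\mathbb H^{n-k}$ leave $\{y\le\frac12\}$. If it is bounded, the geodesic starts and ends on $\Sigma_1$, where $r\le\pi/4$. In between, $\lambda$ attains a minimum, and by strict convexity this happens at a point with $r\ge\pi/2$. In both cases the projection passes through two antipodal points. Since $k\ge2$, some rotation field of $S^k$ vanishes at these points but not on the whole great circle. It is a Killing field of the warped metric, and so it gives a nonzero Jacobi field with two zeros.

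For $k=n$, use $\mathcal H=\{r\ge\pi/4\}\subset S^n$ and the same collar.
\end{proof}

\begin{proof}[Proof of Theorem 1]
For $n\ge5$, the manifold $M$ is obtained from a ball by attaching handles of index at least $2$ \cite[Theorem 8.1]{Mi}. For $n=4$ this is our assumption. For $n\le3$, $M$ is a sphere, by Perelman's theorem when $n=3$. By Lemma~\ref{handle_lem}, $M$ has a good metric.

Every point of a good closed manifold is unstable. Otherwise some geodesic ray would contain no unstable segment. A limit of its time shifts would be a complete geodesic without unstable segments, hence without conjugate points. Now apply Theorem~\ref{focus_thm} and Lemma~\ref{secure_lem}.
\end{proof}

\begin{proof}[Proof of Proposition 1]
Let $\tilde x$ be a lift of $x$ to the universal covering. A minimal geodesic from $\tilde x$ of length greater than $T$ passes through one of the finitely many lifts of points of $B$ within distance $T$. It is determined by that lift, since minimal geodesics are unique up to any interior point. Thus the complement of the closed ball of radius $T$ is covered by finitely many geodesics. As $n\ge2$, it is empty, and $\pi_1(M)$ is finite.

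Let $g$ be analytic. The radial projection of the analytic set $\exp_x^{-1}(B)\setminus\{0\}$ covers $S$. Hence some fibre $\exp_x^{-1}(b)$ contains a hypersurface. By the Gauss lemma, this hypersurface is open in a sphere of some radius $l$. By analyticity, all geodesics from $x$ reach $b$ at time $l$. Their velocities at $b$ fill the unit sphere, by invariance of domain. Reversing them, we see that all geodesics from $x$ return to $x$ at time $2l$. The claim follows from \cite[Theorem 7.37]{Be}.
\end{proof}

\begin{proof}[Proof of Corollary 1]
Every finite group $G$ embeds in some $SU(l)$, $l\ge2$, and $SU(l)/G$ has positive Ricci curvature. So (a) follows from Theorem~2 and Proposition~1.

On a closed, simply connected manifold, the number of geodesics of length at most $T$ between nonconjugate points is at least $\sum_{j\le cT}b_j$ for large $T$. Here $c>0$, and the $b_j$ are the rational Betti numbers of the based loop space \cite{Gr}. For a rationally hyperbolic manifold these sums grow exponentially; see \cite[Chapter 5]{Pa}. Almost every $y$ is nonconjugate to $x$, so (b) follows from Theorem~1.
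\end{proof}

\begin{thebibliography}{IMOT}

\bibitem[BaG]{BaG} V. Bangert and E. Gutkin, {\em Insecurity for compact surfaces of positive genus}, Geom. Dedicata {\bf 146} (2010), 165--191.

\bibitem[Bau]{Bau} F. Bauermeister, {\em Topological consequences of null-geodesic refocusing and applications to $Z^x$ manifolds}, arXiv:2503.23565.

\bibitem[Be]{Be} A.L. Besse, {\em Manifolds all of whose Geodesics are Closed}, Springer-Verlag, Berlin, 1978.

\bibitem[Bi]{Bi} M. Bialy, {\em A remark on the number of invisible directions for a smooth Riemannian metric}, arXiv:1305.2736.

\bibitem[BuG]{BuG} K. Burns and E. Gutkin, {\em Growth of the number of geodesics between points and insecurity for riemannian manifolds}, Discrete Contin. Dyn. Syst. {\bf 21} (2008), 403--413.

\bibitem[CM]{CM} M. Costabel and A. McIntosh, {\em On Bogovski\u\i\ and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. {\bf 265} (2010), 297--320.

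\bibitem[GK]{GK} M. Gerber and W.-K. Ku, {\em A dense G-delta set of Riemannian metrics without the finite blocking property}, arXiv:1004.3593.

\bibitem[GL]{GL} M. Gerber and L. Liu, {\em Real analytic metrics on $S^2$ with total absence of finite blocking}, arXiv:1109.1336.

\bibitem[Gr]{Gr} M. Gromov, {\em Homotopical effects of dilatation}, J. Differential Geom. {\bf 13} (1978), 303--310.

\bibitem[GS]{GS} E. Gutkin and V. Schroeder, {\em Connecting geodesics and security of configurations in compact locally symmetric spaces}, Geom. Dedicata {\bf 118} (2006), 185--208.

\bibitem[Her]{Her} P. Herreros, {\em Blocking: new examples and properties of products}, Ergodic Theory Dynam. Systems {\bf 29} (2009), 569--578.

\bibitem[IMOT]{IMOT} P. Isett, Y. Mao, S.-J. Oh and Z. Tao, {\em Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I}, arXiv:2509.04617.

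\bibitem[KT]{KT} W. Klingenberg and F. Takens, {\em Generic properties of geodesic flows}, Math. Ann. {\bf 197} (1972), 323--334.

\bibitem[LS]{LS} J.-F. Lafont and B. Schmidt, {\em Blocking light in compact Riemannian manifolds}, Geom. Topol. {\bf 11} (2007), 867--887.

\bibitem[Li]{Li} W.-Q. Li, {\em Positive Bakry--\'Emery Ricci curvature on homotopy spheres}, arXiv:2608.24394.

\bibitem[Mi]{Mi} J. Milnor, {\em Lectures on the $h$-Cobordism Theorem}, Princeton University Press, Princeton, 1965.

\bibitem[Na]{Na} J. Nash, {\em $C^1$ isometric imbeddings}, Ann. of Math. {\bf 60} (1954), 383--396.

\bibitem[Pa]{Pa} G.P. Paternain, {\em Geodesic Flows}, Birkh\"auser, Boston, 1999.

\bibitem[Sm]{Sm} K.T. Smith, {\em Formulas to represent functions by their derivatives}, Math. Ann. {\bf 188} (1970), 53--77.

\end{thebibliography}
\end{document}
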